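\documentclass[prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\newcommand{\sla}[1]{{#1}\!\!\!/}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dt}{\!\cdot\!}

\begin{document}

\title{\boldmath Gluon gravitational form factors of the proton from
charmonium photoproduction beyond leading power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near-threshold $J/\psi$ photoproduction is measured at momentum transfers $|t|$ that are a sizable fraction of the squared meson mass $m^2$, yet QCD extractions of the gluon gravitational form factors (GFFs) use the limit $t/m^2\to0$. We calculate the kinematic power corrections to the contribution of the gluon energy-momentum tensor, at leading order in $\alpha_s$ and in the quark velocity. Through relative order $1/m^2$, the cross section is fixed by $A_g(t)$, $B_g(t)$ and one energy-independent scalar function. A leading-power analysis returns $ZA_g$ in place of $A_g$, where $Z^2=1+104|t|/(9m^2)+\cdots$. Correcting two published fits moves the radius of $A_g$ from $0.35$ and $0.40$~fm to $0.51$ and $0.55$~fm, compared with $0.51$--$0.56$~fm in lattice QCD. We also give a closed formula for $A_g$, $B_g$ and the scalar function in terms of unpolarized measurements at one energy, with no ansatz for their $t$ dependence. The $D$-term enters only together with a trace-anomaly term of comparable size, which limits what these data can say about the pressure in the proton.
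\end{abstract}

\maketitle

\section{introduction}

The matrix elements of the energy-momentum tensor (EMT) describe how momentum, angular momentum and stress are distributed in the proton. They are parametrized by the gravitational form factors (GFFs) $A$, $B$ and $D$ \cite{Polyakov}. The quark $D$-form factor has been studied in deeply virtual Compton scattering (DVCS) \cite{Burkert}, the gluon GFFs in lattice QCD (LQCD) \cite{Pefkou,Hackett}, and the total GFFs with dispersion relations \cite{Cao}. Experimental information on the gluon part comes mainly from near-threshold $J/\psi$ photoproduction, measured by GlueX, $J/\psi$-007 and CLAS12 \cite{GlueX,Duran,Joosten,CLAS}.

Every extraction rests on a relation between the production amplitude and the gluon EMT. Wang, Zeng and Wang \cite{Wang}, following Ref.~\cite{Kharzeev}, assumed that the amplitude is proportional to $\langle T_{00}\rangle$, took its coefficient from a model, and fitted a dipole $A_g$ and a tripole $D_g$. Holographic models \cite{HattaYang,Mamo} provide another relation, which underlies the recent global fit of Ref.~\cite{JiGlobal}. In QCD the relation follows from factorization with generalized parton distributions (GPDs) \cite{Ivanov,GJL,GJLY}, truncated at the lowest conformal moment \cite{GJY}. The most advanced analysis of this kind is at next-to-leading order (NLO) in $\alpha_s$ \cite{GYZ}.

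These QCD analyses keep only the leading power of the meson mass $m$, and Ref.~\cite{GJLY} lists the finite-mass corrections as an open problem. They are hard to avoid. The truncation needs large skewness and hence large $|t|$, and at threshold $|t|/m^2=0.23$.

In this work we calculate these corrections for the contribution of the gluon EMT. The coefficients of $A_g$ and $B_g$ in the spin-two channel are finite through relative order $1/m^2$ in the cross section. They change the extracted $A_g$ by a factor of $1.5$--$2$ at $|t|=1$--$2$~GeV$^2$, which exceeds the $40\%$ theoretical uncertainty assigned in Ref.~\cite{GYZ}.

Several ingredients are known. The definition of kinematic corrections through total derivatives of conformal operators is that of Braun and Manashov for DVCS \cite{BM}. The two-gluon partial waves that we need were computed for radiative $J/\psi$ decays \cite{Krammer,Billoire}. Twist-three factorization was studied for those decays \cite{Ma} and, in terms of twist-three GPDs, for forward photoproduction \cite{Cui}. The scalar gluon operator was included for leptoproduction at large virtuality in Ref.~\cite{Boussarie}. A Rosenbluth-type separation at leading power was carried out in Ref.~\cite{Pentchev}. Finally, Ref.~\cite{Syamtomov} showed in a holographic model that longitudinal mesons are insensitive to scalar exchange and can isolate $A_g+B_g$. To our knowledge, the power-corrected QCD relation between the cross section and the GFFs, the resulting correction to $A_g$, and the single-energy inversion are new.

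Section~\ref{sec:formalism} derives the amplitude and solves it for the form factors. Section~\ref{sec:result} gives checks, applies the result to published fits and discusses its limits. Section~\ref{sec:summary} contains our conclusions.

\section{formalism}\label{sec:formalism}

\subsection{the production amplitude and gluon GFFs}

Consider $\gamma(q,\epsilon)+p(P)\to J/\psi(K,e)+p(P')$ at center-of-mass energy $W$. Let $M$ be the proton mass, $\Delta=P'-P=q-K$, $\bar P=(P+P')/2$ and $t=\Delta^2$. We use
\begin{gather}
r=-\delta=\frac{t}{m^2},\qquad \eta=-\frac{t}{4M^2},\nonumber\\
\xi=-\frac{q\dt\Delta}{2q\dt\bar P}=\frac{m^2-t}{2W^2-2M^2-m^2+t},
\end{gather}
and note that $q\dt K=-q\dt\Delta=m^2(1-r)/2$.

The traceless gluon EMT is $T^{\mu\nu}=-F^{\mu\alpha}F^{\nu}{}_{\alpha}+g^{\mu\nu}F^2/4$. Up to a multiple of $g^{\mu\nu}\bar uu$, its matrix element is
\begin{align}
\langle P'|T^{\mu\nu}|P\rangle&=\Theta^{\mu\nu}
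+D_g\frac{\Delta^\mu\Delta^\nu}{4M}\,\bar uu,\label{eq:EMT}\\
\Theta^{\mu\nu}&=\bar u\Big[J_g(\bar P^\mu\gamma^\nu+\bar P^\nu\gamma^\mu)
-B_g\frac{\bar P^\mu\bar P^\nu}{M}\Big]u,\nonumber
\end{align}
where $J_g=(A_g+B_g)/2$ and $\bar u(P)u(P)=2M$. A vector written in place of an index denotes contraction, as in $\Theta^{qq}=q_\mu q_\nu\Theta^{\mu\nu}$.

We normalize the amplitude $\cG$ as in Refs.~\cite{GJL,GJLY},
\begin{equation}\label{eq:norm}
\frac{d\sigma}{dt}=\frac{\mathcal N}{4}\sum_{\rm spins}|\cG|^2,\quad
\mathcal N=\frac{\alpha e_Q^2(16\pi\alpha_s)^2|\psi(0)|^2}{12\,m^3(W^2-M^2)^2}.
\end{equation}
At leading power, $\cG$ is $\epsilon\dt e^*$ times the convolution of the gluon GPD with $1/(\xi^2-x^2)$. Its lowest conformal moment gives \cite{GJY}
\begin{equation}\label{eq:LP}
\cG_{\rm LP}=5\,(\epsilon\dt e^*)\,
\frac{\langle P'|T^{qq}|P\rangle}{(q\dt\Delta)^2}.
\end{equation}

We make the same two dynamical approximations that lead to Eq.~(\ref{eq:LP}).
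\begin{itemize}
\item[(i)] We work at leading order in $\alpha_s$ and in the heavy-quark velocity.
\item[(ii)] We expand the amplitude in conformal operators and assume that the EMT dominates.
\end{itemize}
Unlike Eq.~(\ref{eq:LP}), we keep all components of $T^{\mu\nu}$ and their total derivatives. We also allow arbitrary contributions from scalar operators such as $F^2$.

Call a vector transverse if it is orthogonal to $q$ and $\Delta$, and let $g_\perp$ be the metric on that plane. We take $\epsilon$ transverse. The meson polarization is either transverse or $e_L=K/m-mq/(q\dt K)$, which is the Gottfried--Jackson basis. Our result for the two cases is
\begin{align}
\cG_T={}&5\,(\epsilon\dt e^*)\left[\kappa_0\frac{\Theta^{qq}}{(q\dt\Delta)^2}
+S(t)\frac{\bar uu}{4M}\right]
+\frac{10\kappa_2}{m^2}\,\Theta^{\langle\epsilon e\rangle},\nonumber\\
\cG_L={}&-5\kappa_1\,m(1-r)\frac{\Theta^{\epsilon q}}{(q\dt\Delta)^2},
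\label{eq:main}
\end{align}
where $\Theta^{\langle\epsilon e\rangle}=[\epsilon_\mu e^*_\nu-\frac12(\epsilon\dt e^*)g_{\perp\mu\nu}]\Theta^{\mu\nu}$ and
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_0&=1+4\delta+O(\delta^2\ln\delta),\\
\kappa_1&=\tfrac43+O(\delta\ln\delta),\qquad \kappa_2=O(\ln\delta).
\end{aligned}
\end{equation}
The function $S(t)$ does not depend on $W$ and equals $D_g(t)$ at leading power. The derivation has three steps.

\textit{The tree amplitude.} Wilson coefficients do not depend on the target. We may therefore replace the proton by two incoming on-shell gluons $k_1$, $k_2$ in a color singlet, with $0<t=(k_1+k_2)^2<m^2$. They couple to the quark line as photons do. Put $k_3=q$, choose $\epsilon_i\dt K=0$, and define
\begin{gather*}
\phi_i=\sla k_i\sla\epsilon_i,\qquad
f_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu,\\
f_V^{\mu\nu}=K^\mu e^{*\nu}-K^\nu e^{*\mu}.
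\end{gather*}
The quark and antiquark each have momentum $K/2$ and mass $m/2$. The Dirac equation reduces the six diagrams to
\begin{equation}
\sum_{\rm perm}\frac{\bar u\,\phi_i\sla\epsilon_j\phi_l\,v}{(K\dt k_i)(K\dt k_l)}
=\frac{\sum_{\rm perm}\bar u\,\phi_i[\sla K,\phi_j]\phi_l\,v}{2\prod_nK\dt k_n},
\end{equation}
where we used $[\sla K,\phi_j]=2(K\dt k_j)\sla\epsilon_j$. The spin projection replaces $v\bar u$ by a constant times $\sla e^*(\sla K+m)$. Only the term with $m$ has an even number of Dirac matrices.

For definite helicity, $\phi_i$ is a traceless $2\times2$ matrix acting on one chirality, while $\sla K$ reverses chirality. The trace therefore vanishes if all three helicities are equal. Otherwise let $i,j$ label the two equal helicities and $l$ the third. On the chirality of $i$ and $j$ one has $\{\phi_i,\phi_j\}=\Tr(\phi_i\phi_j)$, so the sum of traces is
\begin{align}
&\Tr\big[\sla e^*\phi_l\sla K\{\phi_i,\phi_j\}\big]
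-\Tr\big[\sla e^*\{\phi_i,\phi_j\}\sla K\phi_l\big]\nonumber\\
&\quad=2\Tr(\phi_i\phi_j)\Tr(\sla K\sla e^*\phi_l)
=8(f_i\dt f_j)(f_l\dt f_V).\label{eq:tree}
\end{align}
Here $f\dt f'=f^{\mu\nu}f'_{\mu\nu}$, which vanishes for opposite helicities.

Define $\Pi_{\mu\nu}=f_{3\mu\beta}f_{V\nu}{}^{\beta}$. For opposite gluon helicities, $f_1$ and $f_2$ have opposite duality, and
\begin{equation}\label{eq:fierz}
(f_1\dt f_3)(f_2\dt f_V)+(f_2\dt f_3)(f_1\dt f_V)
=4f_1^{\mu\alpha}f_2^{\nu}{}_{\alpha}\Pi_{\mu\nu}.
\end{equation}
Indeed, two self-dual and two anti-self-dual tensors have only one invariant. Its constant follows from the Euclidean example $f_3=f_1$, $f_V=f_2$ with commuting matrices $f_1^2=f_2^2=-1$, for which both sides equal $16$.

Omitting the color factor, $\langle0|T^{\mu\nu}|gg\rangle=2f_1^{\mu\alpha}f_2^{\nu}{}_\alpha$ for opposite helicities and zero for equal ones. Also $\langle0|F^2|gg\rangle=-2f_1\dt f_2$. For equal gluon helicities only one photon helicity contributes, so Eq.~(\ref{eq:tree}) is shared equally between a scalar and a pseudoscalar term. Setting $z=1-\bar z=q\dt k_1/q\dt K$ gives $2K\dt k_1=m^2(z+\bar zr)$. Hence
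\begin{gather}
\cG_{gg}=\frac{4\big[\langle T^{\mu\nu}\rangle\Pi_{\mu\nu}
-\frac18\langle F^2\rangle\Pi^\mu{}_\mu+(F\tilde F\text{ term})\big]}
{m^4(1-r)\,h(z)},\nonumber\\
h(z)=(z+\bar zr)(\bar z+zr)=(1-r)^2z\bar z+r.\label{eq:gg}
\end{gather}
The overall constant contains no kinematics. It is fixed by the limit $r\to0$, which must give the kernel $1/(\xi^2-x^2)$ at $x=\xi(2z-1)$.

\textit{The allowed structures.} Let $\tau^{\mu\nu}$ be symmetric and traceless, with $\Delta_\mu\tau^{\mu\nu}=0$. The vector $q-\Delta(q\dt\Delta)/t$ has square $-(q\dt\Delta)^2/t$, so tracelessness gives $g_{\perp\mu\nu}\tau^{\mu\nu}=t\,\tau^{qq}/(q\dt\Delta)^2$. For a transverse meson $\Pi_{\mu\nu}=q_\mu K_\nu\,\epsilon\dt e^*+(q\dt K)\epsilon_\mu e^*_\nu$, and for a longitudinal one $\Pi_{\mu\nu}=-m\epsilon_\mu q_\nu$. It follows that
\begin{equation}\label{eq:three}
\tau^{\mu\nu}\Pi_{\mu\nu}=
\begin{cases}
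\dfrac{\epsilon\dt e^*}{1-r}\,\tau^{qq}+(q\dt K)\,\tau^{\langle\epsilon e\rangle}&(T),\\[6pt]
-m\,\tau^{\epsilon q}&(L).
\end{cases}
\end{equation}
The components $\tau^{qq}$, $\tau^{\epsilon q}$ and $\tau^{\langle\epsilon e\rangle}$ carry angular momentum $\lambda=0$, $1$ and $2$ in the transverse plane. Rotations in that plane and parity allow exactly one coupling for each $\lambda$. The spin-two part of the EMT therefore has three coefficients, each a function of $t$ alone.

For the proton, the spin-two part is
\[
\tau^{\mu\nu}=\Theta^{\mu\nu}
-\frac M3\Big(g^{\mu\nu}-\frac{\Delta^\mu\Delta^\nu}{t}\Big)(A_g-\eta B_g)\,\bar uu .
\]
The tensors $\langle T^{\mu\nu}\rangle$, $\tau^{\mu\nu}$ and $\Theta^{\mu\nu}$ differ only by multiples of $g^{\mu\nu}\bar uu$ and $\Delta^\mu\Delta^\nu\bar uu$. Such terms single out no transverse direction. They can only give $(\epsilon\dt e^*)\bar uu$ times a function of $t$, and the same holds for any scalar operator. The sum of all these functions defines $S(t)$. Comparison with Eq.~(\ref{eq:LP}) gives $S=D_g$ at leading power.

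\textit{Matching.} Up to operators with three or more fields, the gluon bilinears that annihilate a pair of opposite helicities are the twist-two conformal operators $O_n$ of spin $n\ge2$ and their total derivatives \cite{BKM}. The lowest is $O_2=T$. On free gluons, the matrix element of $O_n$ is symmetric, traceless and conserved. It is therefore nonzero only if the pair has angular momentum $j=n$ in its rest frame. Operators with more fields do not contribute at tree level. Thus the $j=2$ wave of Eq.~(\ref{eq:gg}) with opposite helicities comes from $T^{\mu\nu}$ and its total derivatives alone.

In the rest frame of the pair, let $\Omega$ be the gluon direction, with polar angle $\cos\vartheta=2z-1$ about the photon axis. Rotational covariance gives
\[
\langle0|T^{\mu\nu}|\Omega\rangle\propto
\sum_{\lambda=-2}^{2}D^2_{\lambda2}(\Omega)\,E_\lambda^{\mu\nu},
\]
where $E_\lambda$ are the spin-two polarization tensors. Since $h$ does not depend on the azimuth, projecting with $D^{2*}_{\lambda2}$ replaces $1/h$ by
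\begin{equation}\label{eq:proj}
5\kappa_\lambda=5\int_0^1dz\,\frac{[d^2_{\lambda2}(\vartheta)]^2}{h(z)}.
\end{equation}
The weights $[d^2_{\lambda2}]^2$ are $6z^2\bar z^2$, $4z^3\bar z$ and $z^4$ for $\lambda=0,1,2$. Negative $\lambda$ gives the same integrals because $h(z)=h(\bar z)$. Equations~(\ref{eq:gg})--(\ref{eq:proj}) yield Eq.~(\ref{eq:main}).

To do the integrals, symmetrize the weights in $z\leftrightarrow\bar z$ and divide by $z\bar z+w$, where $w=r/(1-r)^2$. With
\[
I=\int_0^1\frac{dz}{z\bar z+w}=2\,\frac{1-r}{1+r}\ln\frac1r,
\]
one obtains
\begin{align}
(1-r)^2\kappa_0&=1-6w+6w^2I,\nonumber\\
(1-r)^2\kappa_1&=\tfrac43+4w-2w(1+2w)I,\label{eq:closed}\\
(1-r)^2\kappa_2&=-\tfrac{11}6-w+\tfrac12(1+4w+2w^2)I.\nonumber
\end{align}
Their expansion is Eq.~(\ref{eq:kappa}). The terms kept there can also be found by expanding under the integral. For example,
\begin{equation}
\kappa_0\simeq6\int_0^1dz\,\big[z\bar z-r(z^2+\bar z^2)\big]=1-4r .
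\end{equation}
These terms have no end-point divergence and are polynomial in $t$, so they continue unambiguously to $t<0$. The logarithms come from a soft gluon, $z\to0$ or $1$, and are not short-distance quantities. We use them only to estimate uncertainties.

\subsection{the cross section and meson polarization}

In the Breit frame, $\Delta=(0,0,0,\sqrt{-t})$ and $\bar P=(E,\bm 0)$ with $E=M\sqrt{1+\eta}$. The spinor products are $\bar uu=2E$, $\bar u\gamma^0u=2M$ and $\bar u\bm\gamma u=i\bm\sigma\times\bm\Delta$. Therefore $\Theta^{ij}=0$ and
\begin{gather}
\Theta^{00}=2ME\,a,\qquad \Theta^{0i}=2ME\,ib\,(\bm\sigma\times\hat z)^i,\nonumber\\
a=A_g-\eta B_g,\qquad b=\sqrt\eta\,J_g .
\end{gather}
Write $q=\omega(1,s,0,c)$ with $s^2+c^2=1$. The values of $\xi$ and $q\dt\Delta$ give
\begin{equation}
c^2=\frac{1+\eta}{\eta}\,\xi^2,\qquad \omega c=\frac{m(1-r)}{2\sqrt\delta}.
\end{equation}
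A transverse basis is $\epsilon_x=(s,1,0,0)/c$ and $\epsilon_y=(0,0,1,0)$. Substitution in Eq.~(\ref{eq:main}) gives $\cG=-\Phi g$, where $\Phi=5/(2\xi^2\sqrt{1+\eta})$ and
\begin{align}
g_{xx},\,g_{yy}&=X-2i\kappa_0bs\,\sigma_y\mp\kappa_2\delta\,s\,(as-2ib\sigma_y),\nonumber\\
g_{xy}=g_{yx}&=-2i\kappa_2\delta\,sc\,b\,\sigma_x,\nonumber\\
g_{Lx}&=2\kappa_1\sqrt\delta\,\big[as-ib(1+s^2)\sigma_y\big],\nonumber\\
g_{Ly}&=2i\kappa_1\sqrt\delta\,c\,b\,\sigma_x,\nonumber\\
X&=\kappa_0a+\eta c^2S .\label{eq:g}
\end{align}
The first index refers to the meson and the second to the photon.

Let $R_{ij}$ be the meson density matrix in its rest frame, with $z$ along the photon and $x$ along the transverse momentum of the protons. It is measured through the lepton distribution $\frac{3}{8\pi}(1-\hat\ell_i\,{\rm Re}R_{ij}\,\hat\ell_j)$. For an unpolarized beam and target, the traces over proton spin give
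\begin{align}
\frac{d\sigma}{dt}&=\mathcal N\Phi^2\big(U_T+2\kappa_1^2\delta\,U_L\big),\label{eq:sigma}\\
R_{zz}\frac{d\sigma}{dt}&=\mathcal N\Phi^2\,2\kappa_1^2\delta\,U_L,\label{eq:Rzz}\\
{\rm Re}R_{xz}\frac{d\sigma}{dt}&=\mathcal N\Phi^2\,\kappa_1\sqrt\delta\,s\,U_I,\label{eq:Rxz}
\end{align}
where
\begin{equation}\label{eq:U}
\begin{aligned}
U_T&=|X|^2+4\kappa_0^2s^2b^2,\\
U_L&=s^2a^2+nb^2,\qquad n=2+s^2+s^4,\\
U_I&=a\,{\rm Re}X+2\kappa_0(1+s^2)b^2 .
\end{aligned}
\end{equation}
The terms linear in $\kappa_2$ cancel in $U_T$. We have dropped the remaining term $\kappa_2^2\delta^2s^2[s^2a^2+4(1+c^2)b^2]$, which is of order $1/m^4$. The $F\tilde F$ amplitude is of order $1/m^2$ and antisymmetric in the transverse indices, so it also enters $U_T$ only at order $1/m^4$.

Under (i) and (ii), Eq.~(\ref{eq:sigma}) thus holds through relative order $1/m^2$. No expansion in $M$ has been made, so any further target-mass correction resides in $S$. Equations~(\ref{eq:Rzz}) and (\ref{eq:Rxz}) are the leading terms of quantities that vanish at leading power. Their relative corrections are $O(\delta\ln\delta)$.

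\subsection{the form factors and proton internal properties}

At fixed $t$, the quantity $\xi^4\mathcal N^{-1}d\sigma/dt$ is a quadratic polynomial in $\xi^2$, as it is at leading power \cite{GJY,Pentchev}. Its constant term is obtained by setting $c=0$ and $s=1$, and it does not contain $S$. Since $a^2+4b^2=(1+\eta)(A_g^2+\eta B_g^2)$, this term is
\begin{equation}
\tfrac{25}{4}\,Z^2\,(A_g^2+\eta B_g^2),
\end{equation}
where, restoring $\kappa_2$ for later use,
\begin{equation}\label{eq:Z}
\begin{aligned}
Z^2&=|\kappa_0|^2+2\delta|\kappa_1|^2+\delta^2|\kappa_2|^2\\
&=1+\frac{104}{9}\frac{|t|}{m^2}+O(\delta^2\ln^2\delta).
\end{aligned}
\end{equation}
The leading-power formula has $Z=1$. If the two formulas describe the same energy dependence at a given $t$, their constant terms agree, and so
\begin{equation}\label{eq:convert}
\sqrt{A_g^2+\eta B_g^2}=\frac1{Z(t)}\Big[\sqrt{A_g^2+\eta B_g^2}\,\Big]_{\rm LP}.
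\end{equation}
This holds for any $S(t)$, real or complex. When $B_g$ is negligible, as LQCD indicates \cite{Pefkou,Hackett}, it reads $A_g=A_g^{\rm LP}/Z$. The radius $R_A^2=6A_g'(0)/A_g(0)$ then obeys
\begin{equation}\label{eq:radius}
R_A^2=(R_A^2)_{\rm LP}+\frac{104}{3m^2}=(R_A^2)_{\rm LP}+0.141~{\rm fm}^2 .
\end{equation}

The meson polarization allows a complete separation at one energy. Take $0<s<1$, and let $S$ be real, as it is at leading power. Equations~(\ref{eq:sigma})--(\ref{eq:Rxz}) determine $U_T$, $U_L$ and $U_I$. Eliminating $a$ and $X$ from Eq.~(\ref{eq:U}) shows that $y=b^2$ is a zero of
\begin{align}
Q(y)={}&(U_T-4\kappa_0^2s^2y)(U_L-ny)\nonumber\\
&-s^2\big[U_I-2\kappa_0(1+s^2)y\big]^2\nonumber\\
={}&4\kappa_0^2s^2c^2y^2-p_1y+p_0,
\end{align}
where
\begin{align*}
p_0&=U_TU_L-s^2U_I^2,\\
p_1&=nU_T+4\kappa_0^2s^2U_L-4\kappa_0s^2(1+s^2)U_I .
\end{align*}
At the physical zero, Eq.~(\ref{eq:U}) and $n=(1+s^2)^2+c^2$ give
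\begin{equation}
Q'(b^2)=-\big[2\kappa_0s^2a-(1+s^2)X\big]^2-c^2X^2,
\end{equation}
which is negative for $a\neq0$. Since $Q$ is convex, the physical zero is always the smaller one:
\begin{equation}\label{eq:J}
\eta J_g^2=b^2=\frac{2p_0}{p_1+\sqrt{p_1^2-16\kappa_0^2s^2c^2p_0}} .
\end{equation}
These observables do not fix the signs of $a$ and $J_g$. We take both positive, as they are in LQCD. Then
\begin{gather}
a=\frac{\sqrt{U_L-nb^2}}{s},\qquad X=\frac{U_I-2\kappa_0(1+s^2)b^2}{a},\nonumber\\
A_g=\frac{a+2\eta J_g}{1+\eta},\quad B_g=\frac{2J_g-a}{1+\eta},\quad
S=\frac{X-\kappa_0a}{\eta c^2}.\label{eq:invert}
\end{gather}
Neither a multipole ansatz nor $B_g=0$ has been assumed, and the ratios $B_g/A_g$ and $S/A_g$ do not depend on $\mathcal N$. The results must be independent of $W$, so a second energy tests assumption (ii).

The pressure and shear distributions require $D_g$, whereas Eq.~(\ref{eq:main}) contains only $S$. The largest difference between them follows from Eq.~(\ref{eq:gg}). Projecting its $F^2$ term on $j=0$, with $\Pi^\mu{}_\mu=m^2(1-r)\,\epsilon\dt e^*$, gives
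\begin{equation}
\cG_{F^2}=-(\epsilon\dt e^*)\frac{L}{m^2}\langle F^2\rangle,\quad
L=\int_0^1\frac{dz}{2h}\simeq\ln\frac1r .
\end{equation}
This is an end-point logarithm. In the proton it is cut off at a soft scale, so only its coefficient is determined.

For three massless flavors the trace anomaly \cite{CDJ} gives $\langle F^2\rangle=-(8\pi/9\alpha_s)MG_s\,\bar uu$ at lowest order. Here $G_s=A-\eta B+3\eta D$ is built from the total GFFs. To logarithmic accuracy, therefore,
\begin{equation}\label{eq:S}
S(t)\simeq D_g(t)+\frac{32\pi}{45\alpha_s}\frac{M^2}{m^2}\,L\,G_s(t).
\end{equation}
We have not calculated the other $1/m^2$ terms in $S$. They include the contribution of $\partial_\mu T^{\mu\nu}$, which vanishes on free gluons and lacks the factor $1/\alpha_s$.

\section{RESULTS AND DISCUSSION}\label{sec:result}

The calculation reproduces three known results. First, the sum of the squared amplitudes from Eq.~(\ref{eq:tree}) is proportional to $\sum s_{ij}^2(m^2-s_{ij})^2/\prod(m^2-s_{ij})^2$, with $s_{ij}=2k_i\dt k_j$. This is the Ore--Powell distribution \cite{Ore}.

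Second, for $\delta\to0$ one has
\[
\frac{U_T}{1+\eta}=(1-\xi^2)(2J_g)^2-4J_gE_2+(1+\eta)E_2^2,
\]
with $E_2=B_g-\xi^2D_g$. This is the expression used in Refs.~\cite{GJL,GJLY,GYZ}.

Third, for timelike $t$, Eq.~(\ref{eq:three}) gives helicity amplitudes in the ratio $\kappa_0:\sqrt{3r}\,\kappa_1:\sqrt6\,r\kappa_2$. At $\sqrt t=1.27$~GeV, Eq.~(\ref{eq:closed}) gives $\kappa_{0,1,2}=0.638,\ 0.681,\ 0.834$, and the ratio is $1:0.76:0.54$. This agrees with Krammer's two-gluon calculation for $J/\psi\to\gamma f_2$ \cite{Krammer} and checks the algebra of all three coefficients.

Equation~(\ref{eq:g}) also shows when an amplitude of the type assumed in Ref.~\cite{Wang} is valid. At leading power and in collinear kinematics, $s=0$, a single form factor $X=A_g-\eta B_g+\eta D_g$ remains. It belongs to $T^{00}+T^{33}$ and replaces the combination $\frac34A_g+\eta D_g$ used there. At other angles the relative weight of $A_g$ and $D_g$ depends on the energy.

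All numbers below are direct evaluations of our formulas with $m=3.097$~GeV, $M=0.938$~GeV and published parameters. We have not refitted the data. Table~\ref{tab:Z} lists $Z$ for three prescriptions that agree through order $\delta$. The second and third differ from the first by less than $10\%$, which is small compared with the correction itself. This spread is an indication of the higher kinematic orders and is not a bound on them. At threshold $\delta=M/(M+m)$ falls only linearly with $m$, so that $Z\simeq1.5$ even for the $\Upsilon$.

\begin{table}[t]
\caption{The factor $Z$ for $J/\psi$ production. The first row is used in Table~\ref{tab:A}. The last row uses the continuation of Eq.~(\ref{eq:closed}) to $t<0$, for which both sides of the cut give the same $Z$.}
\label{tab:Z}
\begin{ruledtabular}
\begin{tabular}{lcc}
prescription for $Z^2$ & $|t|=1$ GeV$^2$ & $|t|=2$ GeV$^2$\\ \hline
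$(1+4\delta)^2+32\delta/9$ & 1.54 & 2.03\\
$1+104\delta/9$ & 1.48 & 1.85\\
Eqs.~(\ref{eq:closed}) and (\ref{eq:Z}) & 1.68 & 2.21
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table*}[t]
\caption{Central values of $A_g(t)$, with $t$ in GeV$^2$, before and after the correction (\ref{eq:convert}). The inputs have the form $A_g(0)/(1-t/m_A^2)^p$. Reference~\cite{GJLY} uses $4$ in place of $5$ in Eq.~(\ref{eq:LP}), so its corrected values include a further factor $4/5$. The last two columns do not depend on the normalization. The amplitude of Ref.~\cite{Wang} is not of the form (\ref{eq:LP}), and that fit is listed only for comparison.}
\label{tab:A}
\begin{ruledtabular}
\begin{tabular}{lccccc}
approach & $A_g(0),\ m_A/{\rm GeV},\ p$ & $A_g(-1)$ & $A_g(-2)$ & $A_g(-2)/A_g(-1)$ & $R_A$ (fm)\\ \hline
$T_{00}$ model \cite{Wang} & 0.414, 1.51, 2 & 0.200 & 0.117 & 0.59 & 0.45\\
GPD, leading order, $\xi>0.4$ \cite{GJLY} & 0.414, 2.07, 3 & 0.221 & 0.131 & 0.59 & 0.40\\
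\quad corrected (this work) & & 0.114 & 0.052 & 0.45 & 0.55\\
GPD, NLO, experiment only \cite{GYZ} & 0.40, 1.95, 2 & 0.251 & 0.172 & 0.69 & 0.35\\
\quad corrected (this work) & & 0.163 & 0.085 & 0.52 & 0.51\\
LQCD \cite{Pefkou}, as used in \cite{GJLY} & 0.414, 1.64, 3 & 0.160 & 0.078 & 0.49 & 0.51\\
LQCD \cite{Hackett}, as fitted in \cite{GYZ} & 0.48, 1.23, 2 & 0.174 & 0.089 & 0.51 & 0.56
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:A} applies the correction to two GPD fits. At leading power, both give an $A_g$ that falls more slowly than in LQCD. The correction has no adjustable parameter and removes this difference. The ratio $A_g(-2)/A_g(-1)$ moves from $0.59$ and $0.69$ to $0.45$ and $0.52$, compared with $0.49$--$0.51$ on the lattice. The radii move into the lattice range as well.

This comparison of central values is not a precision test. Both fits set $B_g=0$. The constant term in Eq.~(\ref{eq:convert}) is an extrapolation of the fit in $\xi$, and $R_A$ is an extrapolation in $t$. The leading-order normalization has a scale uncertainty of about $50\%$ \cite{GYZ}, and the corrected leading-order values lie $30$--$40\%$ below the lattice. The NLO parameters are the maximum of a broad likelihood, at which the quark $A$-form factor is nearly absent. Terms of order $\alpha_s\delta$ are unknown.

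The polarization provides a separate test. At $E_\gamma=8.52$~GeV and $t=-2$~GeV$^2$ one has $\xi=0.569$ and $s^2=0.107$. The lattice parametrization of Ref.~\cite{GYZ} gives $A_g=0.089$, $B_g=0$ and $D_g=-0.031$. With $S=D_g$, Eq.~(\ref{eq:Rzz}) yields $R_{zz}\simeq0.09$. Equation~(\ref{eq:closed}) suggests that higher orders could nearly double this value. The holographic amplitude gives $0.38$ at the same point \cite{Syamtomov}, so a measurement could distinguish the two.

For the mechanical properties our conclusion is negative. At $t=-1$~GeV$^2$, the same lattice parametrization gives $D_g=-0.12$ and $G_s=0.14$. For $\alpha_s=0.3$, the second term of Eq.~(\ref{eq:S}) is then $+0.10\,L$, while $\ln(m^2/|t|)=2.3$. By this estimate, the anomaly term is as large as $D_g$ and has the opposite sign. Both multiply the same structure in Eq.~(\ref{eq:main}), so no energy scan or polarization measurement in $J/\psi$ photoproduction can separate them. We therefore give no improved values of $D_g(0)$, the central pressure or the mechanical radius. Values obtained by identifying the scalar amplitude with $D_g$ carry this additional uncertainty.

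Assumptions (i) and (ii) remain, and we have not proved factorization at order $1/m^2$. Higher conformal moments were estimated at about $30\%$ for $\xi>0.5$ at leading power \cite{GYZ}, and their neglect has been questioned \cite{Sun}. Relativistic corrections can be large \cite{Blask}. We have also omitted independent operators that can enter at the same power as our correction. These are the multiparton operators and gluon transversity, which decouples at leading power \cite{Vanttinen}. Their matrix elements are new nonperturbative inputs, whereas the terms calculated here multiply $A_g$ and $B_g$ themselves.

\section{summary}\label{sec:summary}

We have extended the QCD relation between the gluon EMT and near-threshold charmonium photoproduction beyond leading power. Under the dynamical assumptions of the existing leading-order GPD analyses, the amplitude is given by Eq.~(\ref{eq:main}), with $\kappa_0=1-4t/m^2$ and $\kappa_1=4/3$ to the required accuracy.

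A leading-power extraction overestimates $A_g$ by a factor of about $1.5$ at $|t|=1$~GeV$^2$ and $2$ at $2$~GeV$^2$, and it underestimates $R_A^2$ by $0.14$~fm$^2$. After this correction, the central slopes of the two GPD fits considered agree with LQCD. Equations~(\ref{eq:J}) and (\ref{eq:invert}) determine $A_g$ and the angular-momentum form factor $J_g$ point by point in $t$, without a polarized beam or target.

The gluon $D$-term is not isolated by this reaction. Separating it from the trace anomaly calls for a second hard scale, as in $\Upsilon$ production or electroproduction. The next steps are a fit of the existing data with Eq.~(\ref{eq:sigma}) and a measurement of $R_{zz}$ and ${\rm Re}R_{xz}$ at Jefferson Lab.

\begin{thebibliography}{99}
\bibitem{Polyakov} M.~V.~Polyakov and P.~Schweitzer, Int. J. Mod. Phys. A \textbf{33}, 1830025 (2018).
\bibitem{Burkert} V.~D.~Burkert, L.~Elouadrhiri and F.~X.~Girod, Nature \textbf{557}, 396 (2018).
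\bibitem{Pefkou} D.~A.~Pefkou, D.~C.~Hackett and P.~E.~Shanahan, Phys. Rev. D \textbf{105}, 054509 (2022).
\bibitem{Hackett} D.~C.~Hackett, D.~A.~Pefkou and P.~E.~Shanahan, Phys. Rev. Lett. \textbf{132}, 251904 (2024).
\bibitem{Cao} X.-H.~Cao, F.-K.~Guo, Q.-Z.~Li and D.-L.~Yao, Nature Commun. \textbf{16}, 6979 (2025).
\bibitem{GlueX} S.~Adhikari \textit{et al.} (GlueX), Phys. Rev. C \textbf{108}, 025201 (2023).
\bibitem{Duran} B.~Duran \textit{et al.}, Nature \textbf{615}, 813 (2023).
\bibitem{Joosten} S.~Joosten \textit{et al.} ($J/\psi$-007), arXiv:2602.14416.
\bibitem{CLAS} P.~Chatagnon \textit{et al.} (CLAS), Phys. Rev. C \textbf{113}, 065203 (2026).
\bibitem{Wang} X.-Y.~Wang, F.~Zeng and Q.~Wang, arXiv:2208.03186.
\bibitem{Kharzeev} D.~E.~Kharzeev, Phys. Rev. D \textbf{104}, 054015 (2021).
\bibitem{HattaYang} Y.~Hatta and D.-L.~Yang, Phys. Rev. D \textbf{98}, 074003 (2018).
\bibitem{Mamo} K.~A.~Mamo and I.~Zahed, Phys. Rev. D \textbf{106}, 086004 (2022).
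\bibitem{JiGlobal} X.~Ji, S.~Joosten, Z.-E.~Meziani and D.~A.~Pefkou, arXiv:2609.09318.
\bibitem{Ivanov} D.~Yu.~Ivanov, A.~Sch\"afer, L.~Szymanowski and G.~Krasnikov, Eur. Phys. J. C \textbf{34}, 297 (2004).
\bibitem{GJL} Y.~Guo, X.~Ji and Y.~Liu, Phys. Rev. D \textbf{103}, 096010 (2021).
\bibitem{GJLY} Y.~Guo, X.~Ji, Y.~Liu and J.~Yang, Phys. Rev. D \textbf{108}, 034003 (2023).
\bibitem{GJY} Y.~Guo, X.~Ji and F.~Yuan, Phys. Rev. D \textbf{109}, 014014 (2024).
\bibitem{GYZ} Y.~Guo, F.~Yuan and W.~Zhao, Phys. Rev. Lett. \textbf{135}, 111902 (2025), arXiv:2501.10532.
\bibitem{BM} V.~M.~Braun and A.~N.~Manashov, Phys. Rev. Lett. \textbf{107}, 202001 (2011); JHEP \textbf{01} (2012) 085.
\bibitem{Krammer} M.~Krammer, Phys. Lett. B \textbf{74}, 361 (1978).
\bibitem{Billoire} A.~Billoire, R.~Lacaze, A.~Morel and H.~Navelet, Phys. Lett. B \textbf{80}, 381 (1979).
\bibitem{Ma} J.~P.~Ma, arXiv:hep-ph/0103237.
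\bibitem{Cui} Z.~L.~Cui, M.~C.~Hu and J.~P.~Ma, arXiv:1804.05293.
\bibitem{Boussarie} R.~Boussarie and Y.~Hatta, Phys. Rev. D \textbf{101}, 114004 (2020).
\bibitem{Pentchev} L.~Pentchev and E.~Chudakov, arXiv:2404.18776.
\bibitem{Syamtomov} A.~I.~Syamtomov, arXiv:2609.33908.
\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and D.~M\"uller, Prog. Part. Nucl. Phys. \textbf{51}, 311 (2003).
\bibitem{CDJ} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys. Rev. D \textbf{16}, 438 (1977).
\bibitem{Ore} A.~Ore and J.~L.~Powell, Phys. Rev. \textbf{75}, 1696 (1949).
\bibitem{Sun} P.~Sun, X.-B.~Tong and F.~Yuan, Phys. Rev. D \textbf{105}, 054032 (2022).
\bibitem{Blask} S.~K.~Blask \textit{et al.}, JHEP \textbf{06} (2026) 250, arXiv:2506.18905.
\bibitem{Vanttinen} M.~V\"anttinen and L.~Mankiewicz, arXiv:hep-ph/9805338.
\end{thebibliography}

\end{document}
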